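\documentclass[11pt,oneside,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal Maximization of Sequence-Submodular Functions\\ and its Application to Query Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sequence-submodular functions model decisions whose value has diminishing returns and depends on the order of the actions. Alaei, Makhdoumi, and Malekian showed that a greedy algorithm attains $1-1/e$ of the maximum of a non-decreasing sequence-submodular function when only the length of the sequence is constrained. We obtain the same factor, with no additive loss, under every matroid constraint, where the best known factor was $1/2$. For functions of backward curvature $\sigma$ our factor is $1-\sigma/e$, which improves on the known bound even under a length constraint. With $\alpha$-approximate local optimization we come arbitrarily close to $\sigma(1-e^{-\alpha})+(1-\sigma)\alpha$. These factors are optimal. We also show that the matroid result fails if diminishing returns are assumed only along prefixes, although that assumption suffices under a length constraint.

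We apply our results to query rewriting in search advertising. For small bids we raise the approximation factor from $1-1/e^{1-1/e}\approx 0.47$ to $1-1/e-\epsilon\approx 0.63$, and no larger constant is possible unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{abstract}

\section{Introduction}

A search engine earns its advertising revenue through a sequence of allocations. Each allocation uses up some of the advertisers' budgets, so it is worth less when more allocations precede it. \citet{AMM} abstracted this behavior in the notion of a \emph{sequence-submodular} function. Their main theorem concerns a non-decreasing sequence-submodular function and a bound on the length of the sequence. It states that a greedy algorithm whose steps are $\alpha$-approximate attains $1-e^{-\alpha}$ of the optimum.

Many natural constraints are not length constraints. An ad may be usable only once, or each query type may receive only one set of rewrites. Such requirements are described by matroids, and for them the greedy guarantee drops to $1/2$. For set functions, other algorithms recover the factor $1-1/e$. Their analyses do not apply directly to sequences, because a sequence-submodular function need not be submodular on the subsequences of a fixed sequence. This leaves open whether dependence on order has a price in approximability. We show that it does not.

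\subsection{Contribution}

Our first contribution is to determine the approximability of sequence-submodular maximization. Let $\sigma\in[0,1]$ bound the backward curvature of the objective; the value $\sigma=1$ is always valid. We give a randomized polynomial-time algorithm that attains $1-\sigma/e$ of the optimum under any matroid constraint. If the local problems can only be solved within a factor $\alpha$, it comes within any $\epsilon>0$ of
\[
\rho(\alpha,\sigma)=\sigma\left(1-e^{-\alpha}\right)+(1-\sigma)\alpha
\]
(Theorem \ref{thm:main}). Under a length constraint this factor is attained deterministically (Theorem \ref{thm:length}). For continuous sequences it extends to any convex constraint on the durations (Theorem \ref{thm:cont}). We prove that the factor is optimal for every $\alpha$ and $\sigma$ (Theorem \ref{thm:tight}), and that sequence-submodularity cannot be weakened to its prefix version (Theorem \ref{thm:prefix}).

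Our second contribution is to show that the approximation threshold of query rewriting with small bids is $1-1/e$ (Theorem \ref{thm:qr}). The table compares our factors with the best previous ones known to us.

\begin{center}
\begin{tabular}{llll}
\hline
Setting & \multicolumn{2}{l}{Previous factor} & This paper\\
\hline
Matroid & $1/2$ & \citet{ZCPM} & $1-1/e$\\
Matroid, curvature $\sigma$ & $1/(1+\sigma)$ & \citet{ZCPM} & $1-\sigma/e$\\
Length, curvature $\sigma$ & $(1-e^{-\sigma})/\sigma$ & \citet{ZCPM} & $1-\sigma/e$\\
Query rewriting, small bids & $1-1/e^{1-1/e}$ & \citet{AMM} & $1-1/e-\epsilon$\\
\hline
\end{tabular}
\end{center}

\subsection{Related Work}

For non-decreasing submodular set functions, the greedy algorithm attains $1/2$ under a matroid constraint \citep{FNW}. The factor $1-1/e$ cannot be exceeded even under a cardinality constraint \citep{NW,Feige}. \citet{CCPV} attained it for all matroids, and obtained $1-e^{-\alpha}-\epsilon$ for separable assignment problems with an $\alpha$-approximate oracle. \citet{FW} and \citet{BF} gave local search algorithms guided by auxiliary potentials. \citet{SVW} showed that $1-\sigma/e$ is the threshold for set functions of curvature $\sigma$.

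We borrow two ideas from this literature. Our swap algorithm is an ordered, discrete-time version of the Poisson process of \citet{GKSS}. Our treatment of curvature uses the time-varying weights of \citet{Feldman} and \citet{HFWK}, and Theorem \ref{thm:length} adapts the distorted greedy algorithm of the latter paper. What we add is an analysis of the swaps that needs diminishing returns only at the end of a sequence, and an initialization that removes the additive loss.

For sequences, \citet{SG} proved the factor $1-1/e$ under a length constraint with diminishing returns required only along prefixes. In that setting \citet{ZCPM} introduced backward curvature and proved the greedy bounds in the table. Their hypotheses are weaker than ours, and Theorem \ref{thm:prefix} shows that our matroid guarantee is false under them. Later work in this direction refines the analysis of greedy algorithms; see \citet{LCPZ} and \citet{VLCP}. \citet{Udwani} studies set functions that have diminishing returns along one fixed order, and obtains $1/4$ under a matroid constraint.

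The optimization of query rewrites was introduced by \citet{MCKW}. We use the formulation of \citet{AMM}. Their factor $1-1/e^{1-1/e}$ compounds two losses, one from choosing the rewrites of a query type and one from sharing budgets among query types. We show that only one loss is necessary.

\subsection{Organization}

Section \ref{sec:qr} formulates query rewriting. Section \ref{sec:disc} presents our results for discrete sequences and applies them to that problem. Section \ref{sec:cont} treats continuous sequences, and Section \ref{sec:concl} concludes. The proofs are in the appendix.

\section{Query Rewriting}\label{sec:qr}

A search engine attaches a few keywords, called rewrites, to each query type. It may then answer a query only with ads that have bid on one of those keywords.

\subsection{Problem Formulation}

Let $\mathcal{A}$, $\mathcal{Q}$, and $\mathcal{R}$ be the sets of ads, query types, and rewrites. Rewrite $r$ is relevant to the ads in $W_r\subseteq\mathcal{A}$, and we write $W(Y)=\bigcup_{r\in Y}W_r$. Advertiser $i$ has a budget $B_i>0$ and pays $p_{ij}\ge0$ for an \emph{impression}, that is, for one display of its ad to a query of type $j$. A known number $n_j\ge1$ of queries of each type $j$ arrive in an unknown order.

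Before the arrivals, the allocator chooses for each $j$ a set $Y_j\subseteq\mathcal{R}$ of at most $k$ rewrites. It then answers each query of type $j$ with at most $d$ distinct ads from $W(Y_j)$, where $k\ge1$ and $1\le d\le|\mathcal{A}|$. Its goal is to maximize revenue. Under \emph{strict} billing, an impression that the advertiser cannot afford earns nothing. Under \emph{prorated} billing, it earns what is left of the budget. The bid to budget ratio is $\gamma=\max_{i,j}p_{ij}/\min_iB_i$. The number of queries counts toward the input size.

\subsection{Plans and their Revenue}

Since the numbers $n_j$ are known, a strategy can be summarized by its impression counts.

\begin{definition}[Plan]
A \emph{plan} consists of sets $Y_j$ with $|Y_j|\le k$ and integers $x_{ij}\ge0$ such that $\sum_ix_{ij}\le dn_j$ for each $j$, and $x_{ij}=0$ unless $i\in W(Y_j)$. Its value is
\[
V(x)=\sum_{i\in\mathcal{A}}V_i(x),\qquad V_i(x)=\min\Big\{B_i,\ \sum_{j\in\mathcal{Q}}p_{ij}\min\{n_j,x_{ij}\}\Big\}.
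\]
We let $V^*$ be the largest value of a plan.
\end{definition}

\begin{lemma}\label{lem:plan}
No strategy earns more than $V^*$, even if it knows the order of arrivals. Every plan can be executed online so that, for every order, it earns $V(x)$ under prorated billing and at least $(1-\gamma)V(x)$ under strict billing.
\end{lemma}

\section{Maximizing Discrete Sequence Functions over a Matroid}\label{sec:disc}

In this section we define the problem, present the algorithms, show that they are optimal, and return to query rewriting.

\subsection{Sequences, Curvature, and Constraints}

Let $\cS$ be a finite set of actions, and let $u$ be a real function on the finite sequences of actions, with repetitions allowed. We write $A\bot B$ for concatenation, $|A|$ for length, and $A\prec B$ if $A$ is a subsequence of $B$. We identify an action with a sequence of length one, and set $u(C|A)=u(A\bot C)-u(A)$. The following is the assumption of \citet{AMM}.

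\begin{assumption}\label{as:main}
The function $u$ is sequence-non-decreasing and sequence-submodular. That is, $u(\emptyset)=0$, and whenever $A\prec B$ we have $u(A)\le u(B)$ and $u(C|A)\ge u(C|B)$ for all $C$.
\end{assumption}

By telescoping, it suffices to verify the last inequality when $C$ is a single action.

\begin{definition}[Backward Curvature; \citealp{ZCPM}]
The function $u$ has \emph{curvature at most} $\sigma\in[0,1]$ if $u(s\bot A)-u(A)\ge(1-\sigma)u(s)$ for all actions $s$ and sequences $A$.
\end{definition}

Assumption \ref{as:main} implies curvature at most $1$. Our algorithms take a valid $\sigma$ as a parameter.

We are also given a matroid on $\cS$ of rank $T\ge1$, which we may assume has no loops. A sequence is \emph{feasible} if its entries are distinct and form an independent set. It is an \emph{ordered base} if it also has length $T$. We let $O$ be a feasible sequence that maximizes $u$; by monotonicity we take it to be an ordered base. Repeated use of an action is modeled by making copies of it, which preserves Assumption \ref{as:main} and the curvature. In particular, the \emph{length constraint} $|H|\le T$ is the uniform matroid of rank $T$ on $T$ copies of each action.

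\begin{example}\label{ex}
Let each occurrence of $a$ or $b$ earn $3$. Let an occurrence of $c$ earn $2$ in the first position and $1$ elsewhere. The total $u$ satisfies Assumption \ref{as:main}. However,
\[
u(a,c)+u(b,c)=8<9=u(a,b,c)+u(c),
\]
so $u$ is not a submodular set function on the subsequences of $(a,b,c)$. Moreover, $u(a,c,b)<u(c,a,b)$. Thus moving the most valuable action of an optimal sequence to the front can lower its value.
\end{example}

Algorithms access $u$ and the matroid through value and independence oracles, and running time counts oracle calls and arithmetic operations. When $\cS$ is too large to enumerate, we also use the following oracle.

\begin{definition}[$\alpha$-Oracle]
Let $\alpha\in(0,1]$. An \emph{$\alpha$-oracle} receives sequences $A_1,\dots,A_l$ and numbers $\beta_1,\dots,\beta_l\ge0$, which define the weights $w(s)=\sum_i\beta_iu(s|A_i)$. It returns a base $Z$ whose weight $w(Z)=\sum_{s\in Z}w(s)$ is at least $\alpha$ times the maximum.
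\end{definition}

When $\cS$ can be enumerated, the matroid greedy algorithm is a $1$-oracle. Under a length constraint the oracle only has to find one action of nearly maximum weight. The incremental oracle of \citet{AMM} is then the special case $l=1$.

\subsection{Swap Algorithm for Maximizing Discrete Sequence Functions}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $u$ satisfy Assumption \ref{as:main} and have curvature at most $\sigma$, and consider any matroid constraint.
\begin{enumerate}
\item[(i)] For each fixed $\sigma\in[0,1]$, a randomized algorithm running in time polynomial in $|\cS|$ finds a feasible $H$ with
\[
\E[u(H)]\ge\left(1-\frac{\sigma}{e}\right)u(O).
\]
In particular, Assumption \ref{as:main} alone gives the factor $1-1/e$.
\item[(ii)] Given an $\alpha$-oracle and $\epsilon\in(0,1)$, a randomized algorithm running in time polynomial in $T$, $\log|\cS|$, and $1/\epsilon$ finds a feasible $H$ with $\E[u(H)]\ge(\rho(\alpha,\sigma)-\epsilon)\,u(O)$.
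\end{enumerate}
\end{theorem}

To describe the algorithm, we split $u$ into an additive part and a remainder. For $A=(a_1,\dots,a_l)$ let
\[
v(A)=\sum_{i=1}^lu(a_i),\qquad \ell(A)=(1-\sigma)v(A),\qquad g(A)=u(A)-\ell(A).
\]
For $\lambda\in[0,1]$ define the weights
\[
w_\lambda(s|A)=\lambda u(s|A)+(1-\lambda)\ell(s)=\lambda g(s|A)+\ell(s).
\]
Since $\ell(s)=(1-\sigma)u(s|\emptyset)$, averages of such weights are valid inputs to the oracle.

For an ordered base $H$, let $H-a$ be $H$ with the entry $a$ deleted. Let $H[p]$ be the random subsequence that keeps each entry independently with probability $p$. By a theorem of \citet{Brualdi}, any two bases $H$ and $Z$ admit an \emph{exchange bijection}: a bijection $\pi:H\to Z$ that fixes every element of $H\cap Z$ and for which $(H\setminus\{a\})\cup\{\pi(a)\}$ is a base for every $a\in H$. One can be found by bipartite matching.

\begin{algorithm}[ht]
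\caption{Swap algorithm}\label{alg:swap}
\KwIn{an ordered base $H$, integers $T\le t_0<N$, and a sample size $M$}
\For{$t=t_0+1$ \KwTo $N$}{
$p\leftarrow t/N$ and $\lambda\leftarrow e^{\alpha(p-1)}$\;
draw independent samples $R_1,\dots,R_M$ of $H[p]$\;
$Z\leftarrow$ the answer of the $\alpha$-oracle for $\hat w(s)=\frac1M\sum_{i=1}^Mw_\lambda(s|R_i)$\;
$\pi\leftarrow$ an exchange bijection from $H$ to $Z$\;
with probability $T/t$, pick $a\in H$ uniformly and set $H\leftarrow(H-a)\bot\pi(a)$\;
}
\Return $H$\;
\end{algorithm}

The analysis of Algorithm \ref{alg:swap} compares a potential $\Phi_H$ with a target $\phi$, where
\begin{gather*}
F_H(p)=\E[g(H[p])],\qquad \Phi_H(p)=e^{\alpha(p-1)}F_H(p)+p\,\ell(H),\\
\phi(p)=\sigma\big(e^{\alpha(p-1)}-e^{-\alpha}\big)+(1-\sigma)\alpha p.
\end{gather*}
Note that $\Phi_H(1)=u(H)$ and $\phi(1)=\rho(\alpha,\sigma)$.

\begin{lemma}\label{lem:swap}
Under the hypotheses of Theorem \ref{thm:main}, start Algorithm \ref{alg:swap} from $H_0$ and let $p_0=t_0/N$. Its output satisfies
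\[
\E[u(H)]\ge\Phi_{H_0}(p_0)+\left(\phi(1)-\phi(p_0)-\frac{2T^2}{N}-T\sqrt{\frac{2\ln(2|\cS|)}{M}}\right)u(O).
\]
\end{lemma}

The idea is that the two halves of a swap play different roles. We have little control over a single deletion from the middle of $H$. However, the total effect of all $T$ possible deletions on $F_H(p)$ is exactly $-pF_H'(p)$, for any function $g$, and the growth of $p$ cancels this term. The new action always goes to the end of the sequence, which is where sequence-submodularity applies.

Lemma \ref{lem:swap} gives part (ii). For set functions, a standard way to remove the error $\epsilon$ is to guess the most valuable element of the optimum and commit to it first. Example \ref{ex} shows that this step can lose value for sequences. We instead find a start whose potential is strictly above the target. Let $\alpha=1$, $\sigma>0$, and $T\ge2$, and set
\begin{equation}\label{eq:param}
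\xi=\frac{\sigma}{5T^4},\qquad p_0=\frac{1}{\lceil20T^3/\xi\rceil},\qquad \mu=1-\sigma+\frac{\sigma}{e},\qquad\theta=\frac{p_0}{2e\mu}.
\end{equation}
The \emph{interference} of $a$ with $b$ is $c(a,b)=u(b)-u(b|a)$, which lies in $[0,u(b)]$. For $H=(h_1,\dots,h_T)$ let
\[
c(H)=\sum_{i<j}c(h_i,h_j),\qquad P(H)=v(H)-\theta c(H),\qquad Q(H)=v(H)-2\theta c(H).
\]
A \emph{move} deletes one entry of an ordered base and appends one action, possibly the same one, so that the result is an ordered base.

\begin{algorithm}[ht]
\caption{Initialization}\label{alg:init}
$H^v\leftarrow$ an ordered base that maximizes $v$, and $\bar H\leftarrow H^v$\;
\While{at most three moves can raise $P(\bar H)$ by more than $\theta\xi\max_su(s)$}{apply such moves to $\bar H$\;}
\Return a maximizer of $Q$ among $H^v$, $\bar H$, and the results of applying one move to $\bar H$\;
\end{algorithm}

\begin{lemma}\label{lem:init}
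Under the hypotheses of Theorem \ref{thm:main}, with $\alpha=1$, $T\ge2$, and $\sigma>0$ fixed, Algorithm \ref{alg:init} runs in polynomial time. Its output $H_0$ satisfies
\[
\Phi_{H_0}(p_0)\ge\left(\phi(p_0)+p_0^2\xi/8\right)u(O).
\]
\end{lemma}

Here is an outline of the proof. If the conclusion fails, then $u(O)$ is nearly $v(O)$, so no entry of $O$ interferes noticeably with a later one. Next, any two entries of $O$ can be brought to the end of $\bar H$ in reverse order at almost no cost. Transposing them cannot gain much, so the interference is negligible in the other direction too. On the other hand, the potential can stay near the target only if each $o\in O$ interferes with the rest of $O$ by about $\sigma u(o)$ in total. This is a contradiction.

Under a length constraint neither deletions nor randomness are needed.

\begin{theorem}\label{thm:length}
Let $u$ satisfy Assumption \ref{as:main} and have curvature at most $\sigma$, and consider the constraint $|H|\le T$. Let $\lambda_t=(1-\alpha/T)^{T-t}$ and $H_0=\emptyset$. For $t=1,\dots,T$ let $H_t=H_{t-1}\bot s_t$, where
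\[
w_{\lambda_t}(s_t|H_{t-1})\ge\alpha\max_{s\in\cS}w_{\lambda_t}(s|H_{t-1}).
\]
Then $u(H_T)\ge\rho_T(\alpha,\sigma)\,u(O)$, where
\[
\rho_T(\alpha,\sigma)=\sigma\left(1-(1-\alpha/T)^T\right)+(1-\sigma)\alpha\ \ge\ \rho(\alpha,\sigma).
\]
\end{theorem}

For $\sigma=1$ this is the greedy theorem of \citet{AMM}. For $\alpha=1$ and every $0<\sigma<1$, the factor $1-\sigma/e$ is strictly larger than the greedy bound $(1-e^{-\sigma})/\sigma$.

\subsection{Optimality of the Factor and of the Assumption}

Since $\rho_T\to\rho$ as $T\to\infty$, the next theorem shows that none of the preceding factors can be raised by a constant. The proof of part (i) follows \citet{NW} and \citet{SVW}.

\begin{theorem}\label{thm:tight}
Fix $\sigma\in[0,1]$ and $\epsilon>0$. Consider randomized algorithms for functions that satisfy Assumption \ref{as:main} and have curvature at most $\sigma$, under the constraint $|H|\le T$.
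\begin{enumerate}
\item[(i)] No algorithm whose number of value queries is polynomial in $|\cS|$ and $T$ guarantees the factor $1-\sigma/e+\epsilon$.
\item[(ii)] For fixed $\alpha$ and $T$, no algorithm with a value oracle and an $\alpha$-oracle guarantees $\rho_T(\alpha,\sigma)+\epsilon$ if its queries and output involve only $o(|\cS|)$ actions.
\end{enumerate}
\end{theorem}

Call $u$ \emph{prefix-submodular} if $u(s|A)\ge u(s|A\bot B)$ for all $s$, $A$, and $B$. Under a length constraint, this weaker property can replace sequence-submodularity at no cost \citep{SG}. Under a matroid constraint it cannot.

\begin{theorem}\label{thm:prefix}
There is a constant $\epsilon_0>0$ such that no randomized algorithm with polynomially many value queries guarantees the factor $1-1/e-\epsilon_0$ for sequence-non-decreasing, prefix-submodular functions under a partition matroid constraint.
\end{theorem}

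The hard function contains a component in which each choice lowers the marginal values only in the parts of the matroid that are still unused. The remaining value then sits in parts that a feasible sequence cannot revisit.

\subsection{Application to Query Rewriting}

If an action specifies all $k$ rewrites of a query type, the local problem contains maximum coverage, and only $\alpha=1-1/e$ is available. We use smaller actions, for which $\alpha=1$. Fix an integer $k_0\ge1$, and for each type $j$ let
\[
k_j=\min\{k,dn_j\},\qquad L_j=\max\{1,\lfloor k_j/k_0\rfloor\},\qquad\kappa_j=\lfloor k_j/L_j\rfloor,\qquad b_j=\lfloor dn_j/L_j\rfloor.
\]
Then $\kappa_j<2k_0$, and $b_j\ge\kappa_j\ge k_0$ whenever $L_j\ge2$.

\begin{definition}[Bundle]
A \emph{bundle} of type $j$ is a triple $(j,Y,z)$, where $Y$ is a set of at most $\kappa_j$ rewrites and $z\in\mathbb{Z}_{\ge0}^{\mathcal{A}}$ is supported on $W(Y)$ and has $\sum_iz_i\le b_j$.
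\end{definition}

Let $\cS$ contain, for each $j$, $L_j$ copies of the set of bundles of type $j$. Consider the partition matroid that allows one bundle from each copy. For a sequence $A$ of bundles, let $x_{ij}(A)$ be the sum of $z_i$ over its bundles of type $j$, and let $u(A)=V(x(A))$. Since $L_j\kappa_j\le k$ and $L_jb_j\le dn_j$, a feasible sequence $A$ defines a plan of value $u(A)$, in which $Y_j$ is the union of the rewrite sets of type $j$.

\begin{lemma}\label{lem:oracle}
This function $u$ satisfies Assumption \ref{as:main}, and for fixed $k_0$ it has a polynomial-time $1$-oracle.
\end{lemma}

\begin{lemma}\label{lem:bundle}
Some feasible sequence of bundles has value at least $(1-3/k_0)V^*$.
\end{lemma}

The reason for Lemma \ref{lem:bundle} is that the impressions served through one rewrite may be divided among several bundles. This lets us balance the number of rewrites and the number of impressions simultaneously.

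\begin{theorem}\label{thm:qr}
For each fixed $\epsilon\in(0,1)$, a randomized polynomial-time algorithm finds rewrites and an online allocation strategy whose expected revenue, for every order of arrivals, is at least
\[
\left(1-\frac1e-\epsilon-\gamma\right)V^*
\]
under strict billing, and at least $(1-1/e-\epsilon)V^*$ under prorated billing. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm guarantees $1-1/e+\epsilon$ of the optimal revenue, even if $\gamma$ is an arbitrarily small constant.
\end{theorem}

The improvement here comes from the bundles. The resulting objective does not depend on order, so the algorithm of \citet{CCPV} could take the place of Algorithm \ref{alg:swap} in this application.

\section{Maximizing Continuous Sequence Functions over a Convex Set}\label{sec:cont}

A continuous sequence $A=((s_1,\Delta t_1),\dots,(s_l,\Delta t_l))$ runs each action $s_i$, in turn, for time $\Delta t_i$. Two sequences are identified if they run the same action at every instant. Now $A\prec B$ means that $A$ is obtained by cutting finitely many time intervals out of $B$, and Assumption \ref{as:main} reads as before. Define
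\[
\dot u_s(A)=\sup_{\delta>0}\frac{u((s,\delta)|A)}{\delta}.
\]
Our only regularity assumption is that $\dot u_s(\emptyset)<\infty$ for all $s$. We will see that $\dot u_s(A)$ is then the right derivative of $u((s,\delta)|A)$ at $\delta=0$. We say that $u$ has curvature at most $\sigma$ if
\[
u((s,\delta)\bot A)-u(A)\ge(1-\sigma)\,\delta\,\dot u_s(\emptyset)\qquad\text{for all }s,\delta,A.
\]

Let $x_s(A)$ be the total time for which $A$ runs $s$. Given a nonempty compact convex set $\mathcal{X}\subseteq[0,T]^{\cS}$, call $A$ feasible if $x(A)\in\mathcal{X}$. The length constraint is the case of a simplex.

\begin{algorithm}[ht]
\caption{Algorithm for continuous sequences}\label{alg:cont}
$H\leftarrow\emptyset$\;
\For{$t=1$ \KwTo $N$}{
$\lambda_t\leftarrow(1-\alpha/N)^{N-t}$\;
$w_s\leftarrow\lambda_t\dot u_s(H)+(1-\lambda_t)(1-\sigma)\dot u_s(\emptyset)$ for all $s$\;
find $x^t\in\mathcal{X}$ with $w\cdot x^t\ge\alpha\max_{x\in\mathcal{X}}w\cdot x$\;
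append $(s,x^t_s/N)$ to $H$ for all $s$, in any order\;
}
\end{algorithm}

\begin{theorem}\label{thm:cont}
Let a continuous sequence function $u$ satisfy Assumption \ref{as:main}, have $\dot u_s(\emptyset)<\infty$ for all $s$, and have curvature at most $\sigma$. The output $H$ of Algorithm \ref{alg:cont} is feasible, and for every feasible $O$,
\[
u(H)\ge\rho(\alpha,\sigma)\,u(O)-\frac TN\sum_{s\in\cS}\dot u_s(\emptyset).
\]
\end{theorem}

The continuous algorithm of \citet{AMM} need not terminate. Algorithm \ref{alg:cont} stops after $N$ rounds, at the cost of an error of order $1/N$.

\section{Conclusion}\label{sec:concl}

Under any matroid constraint, non-decreasing sequence-submodular functions can be approximated as well as submodular set functions. This holds for every curvature and every quality of local optimization, and it fails for prefix-submodular functions. For query rewriting with small bids, the approximation threshold is $1-1/e$.

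Our matroid algorithm is randomized, and we do not know whether a deterministic one can match it. The polynomial in Theorem \ref{thm:main}(i) has high degree, and the degree in Theorem \ref{thm:qr} grows with $1/\epsilon$. The optimal factor for prefix-submodular functions, which lies in $[1/2,\,1-1/e)$, also remains open.

\section{Appendix}

\subsection{Proofs of Section \ref{sec:qr}}

\subsubsection*{Proof of Lemma \ref{lem:plan}}
In any run of any strategy, the rewrites and the impression counts form a plan, and advertiser $i$ pays at most $V_i(x)$. This proves the first claim.

For the second we use the wrap-around rule of \citet{AMM}. Replace each $x_{ij}$ by $\min\{n_j,x_{ij}\}$. List the impressions of type $j$ ad by ad, and deal them cyclically to the $n_j$ queries of that type. Each query receives at most $d$ ads, and they are distinct because $x_{ij}\le n_j$. Under prorated billing advertiser $i$ pays $V_i(x)$. Under strict billing it either pays for all its impressions, or is unable to afford one and has therefore already paid more than $(1-\gamma)B_i$. \qed

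\subsection{Proofs of Section \ref{sec:disc}}

We begin with an inequality that is used throughout.

\begin{lemma}\label{lem:basic}
Let $u$ satisfy Assumption \ref{as:main} and have curvature at most $\sigma$. For every sequence $A$ and $\lambda\in[0,1]$, we have $0\le g(A)\le u(A)$ and
\[
\sum_{o\in O}w_\lambda(o|A)\ge(\lambda\sigma+1-\sigma)\,u(O)-\lambda g(A).
\]
\end{lemma}

\begin{proof}
Prepending the entries of $A$ one at a time gives $u(A\bot B)\ge u(B)+\ell(A)$ for all $B$. The case $B=\emptyset$ gives $g(A)\ge0$, and $g(A)\le u(A)$ because $\ell\ge0$. By telescoping and sequence-submodularity,
\[
\sum_{o\in O}u(o|A)\ge u(O|A)\ge u(O)+\ell(A)-u(A)=u(O)-g(A).
\]
For $A=\emptyset$ this gives $v(O)\ge u(O)$, so $\ell(O)\ge(1-\sigma)u(O)$. Add $1-\lambda$ times this last inequality to $\lambda$ times the displayed one.
\end{proof}

In the next two proofs we scale $u$ so that $u(O)=1$; if $u(O)=0$ then $u$ vanishes identically. Every single action is feasible, so $u(s)\le1$.

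Given an ordered base $H$, keep each entry $a$ independently with its own probability $p_a$. The expected value of $g$ is a multilinear function of $(p_a)_{a\in H}$, with values in $[0,1]$ by Lemma \ref{lem:basic}. Its mixed partial derivatives of order $i\ge1$ are therefore at most $2^{i-1}$ in absolute value. Since $F_H$ is its restriction to the diagonal, on $[0,1]$ we have
\begin{equation}\label{eq:deriv}
0\le F_H\le1,\qquad|F_H'|\le T,\qquad|F_H''|\le2T(T-1),\qquad|F_H'''|\le4T(T-1)(T-2).
\end{equation}
Moreover, $F_H(p)-F_{H-a}(p)$ equals $p$ times the partial derivative in $p_a$. Hence
\begin{equation}\label{eq:delete}
\sum_{a\in H}\big(F_H(p)-F_{H-a}(p)\big)=pF_H'(p).
\end{equation}

\subsubsection*{Proof of Lemma \ref{lem:swap}}
Consider iteration $t$, and condition on the ordered base $H$ at its start. Let $H'$ be the ordered base at its end, and let $w(s)=\E[w_\lambda(s|H[p])]$.

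\smallskip\noindent\textbf{Step 1:} We bound the weight of $Z$. Each $\hat w(s)$ is an average of $M$ independent variables in $[0,1]$ with mean $w(s)$. Hoeffding's lemma and the maximal inequality for sub-Gaussian variables give
\[
\E\Big[\max_s|\hat w(s)-w(s)|\Big]\le\sqrt{\frac{\ln(2|\cS|)}{2M}}.
\]
Put $\zeta=T\sqrt{2\ln(2|\cS|)/M}$. Since $\hat w(Z)\ge\alpha\hat w(O)$, we obtain $\E[w(Z)]\ge\alpha w(O)-\zeta$. Since $\phi'(p)=\alpha(\lambda\sigma+1-\sigma)$, Lemma \ref{lem:basic} then gives
\begin{equation}\label{eq:wZ}
\E[w(Z)]\ge\phi'(p)-\alpha\lambda F_H(p)-\zeta.
\end{equation}

\noindent\textbf{Step 2:} We bound the effect of the swap. Deleting $a$ from $H[p]$, if it is present, yields a subsequence of $H[p]$ distributed as $(H-a)[p]$. Also $g(b|\cdot)=u(b|\cdot)-\ell(b)$. So by sequence-submodularity, for every action $b$,
\[
F_{(H-a)\bot b}(p)=F_{H-a}(p)+p\,\E\big[g\big(b\,|\,(H-a)[p]\big)\big]\ge F_{H-a}(p)+p\,\E\big[g(b|H[p])\big].
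\]
Taking $b=\pi(a)$, summing over $a$, and using \eqref{eq:delete}, we get
\[
\sum_{a\in H}\big(\Phi_{(H-a)\bot\pi(a)}(p)-\Phi_H(p)\big)\ge p\big(w(Z)-\lambda F_H'(p)-\ell(H)\big).
\]
Given $Z$ and $\pi$, each $a$ is swapped with probability $1/t=1/(Np)$. We also have $\Phi_H'(p)=\alpha\lambda F_H(p)+\lambda F_H'(p)+\ell(H)$. Together with \eqref{eq:wZ}, this gives
\begin{equation}\label{eq:step}
\E[\Phi_{H'}(p)]\ge\Phi_H(p)+\frac1N\big(\phi'(p)-\Phi_H'(p)-\zeta\big).
\end{equation}

\noindent\textbf{Step 3:} We sum over the iterations. By \eqref{eq:deriv}, $|\Phi_H''|\le1+2T+2T(T-1)\le3T^2$. Taylor's theorem gives
\[
\Phi_H(p)-\tfrac1N\Phi_H'(p)\ge\Phi_H\big(p-\tfrac1N\big)-\frac{2T^2}{N^2}.
\]
As $\phi$ is convex, $\phi'(p)/N\ge\phi(p)-\phi(p-1/N)$. Thus \eqref{eq:step} implies
\[
\E[\Phi_{H'}(p)]-\phi(p)\ge\Phi_H\big(p-\tfrac1N\big)-\phi\big(p-\tfrac1N\big)-\frac{2T^2}{N^2}-\frac{\zeta}{N}.
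\]
Take expectations, sum over the at most $N$ iterations, and use $\Phi_H(1)=u(H)$. \qed

\subsubsection*{Proof of Lemma \ref{lem:init}}
The base $H^v$ is found by the matroid greedy algorithm. Since $|P|\le T^2\max_su(s)$, the loop makes at most $2T^2/(\theta\xi)$ improvements, and each search examines $O(T^3|\cS|^3)$ sequences. So the running time is polynomial.

Put $\eta=\theta T^2$. Since $e\mu\ge1$ we have $2\theta\le p_0\le\xi/(20T^3)$, and hence $(T+1)\eta\le\xi$. We claim that
\begin{equation}\label{eq:claim}
Q(H_0)\ge1-\theta\sigma+\theta\xi.
\end{equation}
In Steps 1 to 3 we suppose that this inequality fails for every candidate in the last line of Algorithm \ref{alg:init}, and derive a contradiction. Write $O=(o_1,\dots,o_T)$.

\smallskip\noindent\textbf{Step 1:} We show that $u$ is nearly additive along $O$. As $\xi\le\sigma$, we have $Q(H^v)<1$. As $c(H^v)\le T^2/2$, every base $H$ satisfies $v(H)\le v(H^v)\le1+\eta$. The numbers $u(o_j)-u(o_j|o_1,\dots,o_{j-1})$ are nonnegative and sum to $v(O)-1\le\eta$. By sequence-submodularity,
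\begin{equation}\label{eq:forward}
c(o_i,o_j)\le u(o_j)-u(o_j|o_1,\dots,o_{j-1})\le\eta\qquad\text{for }i<j.
\end{equation}
For any action $a$, Lemma \ref{lem:basic} with $\lambda=1$ gives $\sum_{o\in O}u(o|a)\ge1-\sigma u(a)$. Hence $\sum_{o\in O}c(a,o)\le\eta+\sigma u(a)$, and in particular
\begin{equation}\label{eq:psi}
\psi(a):=\eta+\sigma u(a)-\sum_{o\in O,\ o\ne a}c(a,o)\ \ge\ 0.
\end{equation}
Let $\psi(H)=\sum_{a\in H}\psi(a)$.

\smallskip\noindent\textbf{Step 2:} We show that moves toward $O$ cost almost nothing. For each ordered base $H$ fix an exchange bijection $\pi:H\to O$, and for $o\in O$ let $H^o=(H-\pi^{-1}(o))\bot o$. The sequence $H-\pi^{-1}(o)$ does not contain $o$. Each pair of entries of $H$ is destroyed by exactly two of the $T$ deletions. Therefore
\begin{align*}
\sum_{o\in O}\big(P(H^o)-P(H)\big)&\ge v(O)-v(H)+2\theta c(H)-\theta\sum_{a\in H}\ \sum_{o\in O,\ o\ne a}c(a,o)\\
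&\ge1-Q(H)-\theta\big(T\eta+\sigma v(H)-\psi(H)\big).
\end{align*}
Let $H$ be reachable from $\bar H$ in at most one move. Then $Q(H)<1-\theta\sigma+\theta\xi$ and $\sigma v(H)\le\sigma+\eta$. So the last expression is at least
\[
\theta\big(\psi(H)-\xi-(T+1)\eta\big)\ge\theta\big(\psi(H)-2\xi\big).
\]
Define $D(H)=\xi+(P(\bar H)-P(H))/\theta$ for every ordered base $H$. We have shown that
\begin{equation}\label{eq:D}
\psi(H)+\sum_{o\in O}D(H^o)\le T\,D(H)+2\xi
\end{equation}
whenever $H$ is reachable from $\bar H$ in at most one move. By the stopping rule, $D\ge0$ on all ordered bases reachable in at most three moves. So every term on the left of \eqref{eq:D} is nonnegative.

Applying \eqref{eq:D} to $\bar H$, for which $D(\bar H)=\xi$, gives $D(\bar H^o)\le(T+2)\xi\le2T\xi$. Applying it next to $\bar H^o$, which contains $o$, gives
\begin{equation}\label{eq:two}
\psi(o)\le3T^2\xi\qquad\text{and}\qquad D\big((\bar H^o)^{o'}\big)\le3T^2\xi\qquad\text{for all }o,o'\in O.
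\end{equation}

\noindent\textbf{Step 3:} We bound the interference in the reverse direction. Fix $i<j$ and let $H'=(\bar H^{o_j})^{o_i}$. An exchange bijection fixes common elements, so the second move does not delete $o_j$. Thus $H'$ ends with $(o_j,o_i)$. One more move transposes these two entries and yields some $H''$ with $D(H'')\ge0$. By \eqref{eq:two},
\[
c(o_j,o_i)-c(o_i,o_j)=D(H')-D(H'')\le3T^2\xi.
\]
With \eqref{eq:forward}, this gives $c(o,o')\le3T^2\xi+\eta$ for all distinct $o,o'\in O$. Now \eqref{eq:psi} and \eqref{eq:two} yield, for each $o\in O$,
\[
\sigma u(o)\le\psi(o)+\sum_{o'\in O,\ o'\ne o}c(o,o')\le T(3T^2\xi+\eta)\le4T^3\xi.
\]
Summing over $O$ gives $\sigma\le\sigma v(O)\le4T^4\xi=4\sigma/5$. This contradiction proves \eqref{eq:claim}.

\smallskip\noindent\textbf{Step 4:} We convert \eqref{eq:claim} into a bound on the potential. Write $v$, $c$, and $Q$ for their values at $H_0$, and let $X=\Phi_{H_0}-\phi$. From the multilinear form,
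\[
F_{H_0}(0)=0,\qquad F_{H_0}'(0)=\sigma v,\qquad F_{H_0}''(0)=-2c.
\]
Hence $X(0)=0$, $X'(0)=\mu(v-1)$, and $X''(0)=(2\sigma v-2c-\sigma)/e$. By \eqref{eq:deriv},
\[
|X'''|\le2+3T+6T(T-1)+4T(T-1)(T-2)\le6T^3.
\]
Taylor's theorem and the identity $p_0=2e\mu\theta$ give
\[
X(p_0)\ge p_0\mu\big(Q-1+\theta\sigma+2\theta\sigma(v-1)\big)-T^3p_0^3.
\]
By \eqref{eq:claim}, $Q-1+\theta\sigma\ge\theta\xi$ and $v\ge Q\ge1-\theta$. Since $2\theta\le\xi/160$ and $T^3p_0\le\xi/20$,
\[
X(p_0)\ge\frac{p_0^2}{2e}(\xi-2\theta)-T^3p_0^3\ge p_0^2\xi\left(\frac{159}{320e}-\frac1{20}\right)\ge\frac{p_0^2\xi}{8},
\]
as required. \qed

\subsubsection*{Proof of Theorem \ref{thm:main}}
(i) If $T=1$, return the best single action. If $\sigma=0$, then $v(A)=\ell(A)\le u(A)\le v(A)$ for all $A$, so a base that maximizes $v$ is optimal. Otherwise run Algorithm \ref{alg:init}, and then run Algorithm \ref{alg:swap} from its output with $\alpha=1$ and $t_0=Np_0$, where $p_0$ is given by \eqref{eq:param}. Take $N\ge T/p_0$ to be a multiple of $1/p_0$, and take $N$ and $M$ large enough that each of the two error terms in Lemma \ref{lem:swap} is at most $p_0^2\xi/16$. Polynomial values suffice. Lemmas \ref{lem:swap} and \ref{lem:init} give $\E[u(H)]\ge\phi(1)u(O)=(1-\sigma/e)u(O)$.

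(ii) Start Algorithm \ref{alg:swap} from any ordered base, such as one supplied by the oracle, with
\[
t_0=T,\qquad N=\lceil6T^2/\epsilon\rceil,\qquad M=\lceil8T^2\ln(2|\cS|)/\epsilon^2\rceil.
\]
We have $\Phi_{H_0}\ge0$. Also $\phi(T/N)\le T/N$, because $\phi(0)=0$ and $\phi'\le1$. So the total loss in Lemma \ref{lem:swap} is at most $3T^2/N+\epsilon/2\le\epsilon$. \qed

\subsubsection*{Proof of Theorem \ref{thm:length}}
Let $\Psi_t=\lambda_tg(H_t)+\ell(H_t)$, so that $\Psi_0=0$ and $\Psi_T=u(H_T)$. We have $\lambda_t-\lambda_{t-1}=\alpha\lambda_t/T$. The largest weight is at least the average weight of the $T$ entries of $O$. Hence Lemma \ref{lem:basic} gives
\[
\Psi_t-\Psi_{t-1}=w_{\lambda_t}(s_t|H_{t-1})+\frac{\alpha}{T}\lambda_tg(H_{t-1})\ge\frac{\alpha}{T}(\lambda_t\sigma+1-\sigma)\,u(O).
\]
Sum over $t$, using $\sum_{t=1}^T\alpha\lambda_t/T=\lambda_T-\lambda_0=1-(1-\alpha/T)^T$. \qed

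\subsubsection*{Proof of Theorem \ref{thm:tight}}
(i) Let $T$ be large, $K=\lceil\sqrt T\rceil$, and $q=1-1/T$. Let $\cS$ consist of $T$ groups of $2T^2$ actions. In each group, independently, one uniformly random action is \emph{good}. Let $y(A)$ be the number of distinct good actions in $A$, and define
\[
z(A)=\max\{0,y(A)-K\},\qquad f(A)=q^{|A|-z(A)}\Big(1-\frac{z(A)}{T}\Big),\qquad u_1(A)=1-\max\Big\{f(A),\frac1T\Big\}.
\]

We first check Assumption \ref{as:main} for $u_1$. Inserting one entry anywhere in $A$ raises $z$ by $0$ or $1$. It therefore multiplies $f$ by $q$ or by $1-1/(T-z(A))\le q$. Thus
\begin{equation}\label{eq:insert}
f(A')\le qf(A)\qquad\text{if $A'$ is $A$ with one entry inserted},
\end{equation}
and $u_1$ is sequence-non-decreasing.

Let $\Delta_s(A)=f(A)-f(A\bot s)$. This equals $q^{|A|-z(A)}/T$ if appending $s$ raises $z$, and $f(A)/T$ otherwise. In both cases it is at least $f(A)/T$. Let $A\prec B$, so that $|A|-z(A)\le|B|-z(B)$. If $s$ does not raise $z$ at $B$, then $\Delta_s(B)=f(B)/T\le\Delta_s(A)$. If it does, then $s$ is good and absent from $A$, so either $s$ raises $z$ at $A$ or $z(A)=0$. Either way $\Delta_s(A)=q^{|A|-z(A)}/T\ge\Delta_s(B)$. Since $u_1(s|A)=\min\{\Delta_s(A),\,(f(A)-1/T)^+\}$, the function $u_1$ is sequence-submodular. As $u_1(s)=1/T$ for all $s$, the function
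\[
u(A)=\sigma u_1(A)+(1-\sigma)|A|/T
\]
satisfies Assumption \ref{as:main} and has curvature at most $\sigma$.

Let $u^0$ be defined by the same formulas with no good actions. Call $A$ \emph{revealing} if $|A|\le T^2$ and $y(A)\ge K$. If $|A|>T^2$, then $f(A)\le q^{|A|}<1/T$. So $u(A)=u^0(A)$ unless $A$ is revealing. A fixed sequence is revealing with probability at most $\binom{T^2}{K}(2T^2)^{-K}\le2^{-K}$.

Fix the coins of the algorithm and run it on $u^0$. With probability $1-o(1)$, neither its polynomially many queries nor its output is revealing. In that event it behaves identically on $u$, and its output has value at most $\sigma(1-q^T)+1-\sigma=1-\sigma/e+o(1)$. The good actions, in any order, have $u_1\ge1-K/T$ and hence $u=1-o(1)$. So for some choice of the good actions the expected ratio is at most $1-\sigma/e+o(1)$.

(ii) Fix $s_0\in\cS$ and choose $s^*\in\cS\setminus\{s_0\}$ uniformly. If $A$ has $y$ entries equal to $s^*$ and $x$ other entries, let
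\[
u(A)=\sigma\big(1-\beta^x(1-y/T)^+\big)+(1-\sigma)\frac{\alpha x+y}{T},\qquad\text{where }\beta=1-\alpha/T.
\]
The marginal values are
\[
u(s^*|A)=\frac{\sigma\beta^x\mathbf{1}\{y<T\}+1-\sigma}{T},\qquad u(s|A)=\alpha\,\frac{\sigma\beta^x(1-y/T)^++1-\sigma}{T}\quad(s\ne s^*).
\]
They are non-increasing in $x$ and $y$, and at least $1-\sigma$ times their values at $\emptyset$. Since $u$ ignores order, it satisfies Assumption \ref{as:main} and has curvature at most $\sigma$.

If $A$ avoids $s^*$, then $u(s_0|A)=\alpha u(s^*|A)$. So the $\alpha$-oracle may answer $s_0$ to every query that avoids $s^*$. Fix the coins and run the algorithm with these answers and with $y=0$ throughout. With probability $1-o(1)$ this run never involves $s^*$, and then it is the true run. Its output has value at most $\rho_T(\alpha,\sigma)$, whereas $T$ copies of $s^*$ have value $1$. \qed

\subsubsection*{Proof of Theorem \ref{thm:prefix}}
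We keep the groups, the good actions, and the functions $y$, $z$, $f$, and $u_1$ from the proof of Theorem \ref{thm:tight}(i). The matroid allows one action from each group.

For a group $G$, consider the longest prefix of $A$ that has no entry from $G$ and has fewer than $K$ distinct good actions. Let $\nu_G(A)$ be the number of groups that appear in this prefix. The \emph{price} of $G$ is $1-\nu_G(A)/T$. Let $h(A)$ be $1/T$ times the sum, over the entries of $A$, of the prices of their groups.

\smallskip\noindent\textbf{Step 1:} We establish three properties of $h$. First, appending an entry never lowers $\nu_G$. It leaves $\nu_G$ unchanged if the entry belongs to $G$ or if $G$ has already appeared. Hence $h(s|A)=(1-\nu_G(A)/T)/T\ge0$ for $s\in G$, and $h$ is prefix-submodular.

Second, let $A'$ be $A$ with one entry inserted. Take the prefix that defines $\nu_G(A')$ and remove the inserted entry if it is present. The result is a prefix of $A$ with no entry from $G$ and fewer than $K$ distinct good actions. So $\nu_G(A')\le\nu_G(A)+1$, and
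\begin{equation}\label{eq:lip}
h(A')\ge h(A)-|A|/T^2.
\end{equation}

Third, we claim that
\begin{equation}\label{eq:hz}
h(A)\ge z(A)/T.
\end{equation}
Suppose first that $A$ contains all good actions. Let $m$ groups appear in the longest prefix with fewer than $K$ distinct good actions. Their prices are $1-i/T$ for $i=0,\dots,m-1$, and all other groups have price $1-m/T$. Fewer than $K$ of these $m$ groups have a good first entry, and the rest of them occur at least twice in $A$. Therefore
\[
Th(A)\ge2\sum_{i=0}^{m-1}\Big(1-\frac iT\Big)-K+\frac{(T-m)^2}{T}\ge T-K.
\]
For a general $A$, append the $T-y(A)$ missing good actions. Each adds at most $1/T$ to $h$, so $h(A)\ge(y(A)-K)/T$. As $h\ge0$, this proves \eqref{eq:hz}.

\smallskip\noindent\textbf{Step 2:} We construct the objective. Let $\delta=1/20$ and $\tau=\delta^24^{-1/\delta}$, and define
\[
u_2(A)=\min\{1-\delta,\ h(A)+\delta|A|/T\},\qquad u=u_1+\tau u_2.
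\]
We have $u_2(s|A)=\min\{h(s|A)+\delta/T,\ 1-\delta-u_2(A)\}$, and both terms are non-increasing as entries are appended to $A$. So $u_2$ and $u$ are prefix-submodular.

To see that $u$ is sequence-non-decreasing, let $A'$ be $A$ with one entry inserted. If $u_2(A')=1-\delta$, then neither $u_1$ nor $u_2$ decreases. Otherwise $|A'|<T/\delta$, and $z(A')/T<1-\delta$ by \eqref{eq:hz}. Since $q^T\ge1/4$, we get $f(A')\ge\delta4^{-1/\delta}=\tau/\delta$, which exceeds $1/T$ for large $T$. By \eqref{eq:insert} and \eqref{eq:lip},
\[
u_1(A')-u_1(A)=f(A)-f(A')\ge\frac{f(A')}{T}\ge\frac{\tau}{\delta T},\qquad u_2(A)-u_2(A')\le\frac{|A|}{T^2}\le\frac1{\delta T}.
\]
Hence $u(A')\ge u(A)$.

\smallskip\noindent\textbf{Step 3:} We bound the performance of any algorithm. Let $u^0$ again be defined with no good actions. For large $T$, both $u_1$ and $u_2$ are at their caps when $|A|>T^2$. When $y(A)<K$, neither depends on the good actions. So $u=u^0$ on non-revealing sequences, and as before the output $H$ satisfies $u(H)=u^0(H)$ with probability $1-o(1)$.

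With no good actions, a feasible sequence has $h\le(T+1)/(2T)$. Therefore $u^0(H)\le1-1/e+0.55\tau+o(1)$. The good actions form a feasible sequence, which by \eqref{eq:hz} has value $1+0.95\tau-o(1)$. So the guaranteed factor is at most
\[
\frac{1-1/e+0.55\tau}{1+0.95\tau}+o(1).
\]
The fraction is a constant smaller than $1-1/e$, because $0.55<0.95(1-1/e)$. \qed

\subsubsection*{Proof of Lemma \ref{lem:oracle}}
If $A\prec B$ then $x(A)\le x(B)$, and $V$ is non-decreasing with $V(0)=0$. With $x=x(A)$, the marginal value of a bundle is
\[
u\big((j,Y,z)\,|\,A\big)=\sum_{i\in\mathcal{A}}\min\big\{p_{ij}z_i,\ p_{ij}(n_j-x_{ij})^+,\ B_i-V_i(x)\big\}.
\]
This is non-increasing in $x$, so Assumption \ref{as:main} holds.

The same formula shows that, on bundles of type $j$, any nonnegative combination of marginal values is a sum of non-decreasing concave functions of the individual $z_i$. For fixed $Y$, such a sum is maximized by adding $b_j$ impressions one at a time, each to the ad in $W(Y)$ with the largest gain. There are at most $(|\mathcal{R}|+1)^{2k_0}$ choices of $Y$. Taking a best bundle in each part gives a base of maximum weight. \qed

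\subsubsection*{Proof of Lemma \ref{lem:bundle}}
We first prove a packing lemma. Its case $\kappa=1$ underlies the alias method of \citet{Walker}, and packings of this kind are studied by \citet{ELS}.

\begin{lemma}\label{lem:split}
Let $L$, $\kappa$, and $b$ be positive integers. Suppose at most $L\kappa$ piles contain at most $Lb$ tokens in total. Then the tokens can be distributed among $L$ bins so that each bin receives at most $b$ tokens, from at most $\kappa+1$ piles.
\end{lemma}

\begin{proof}
By adding empty piles and dummy tokens, assume that there are exactly $L\kappa$ piles and $Lb$ tokens. We use induction on $L$; the case $L=1$ is clear. For $L\ge2$, sort the pile sizes as $a_1\le\dots\le a_{L\kappa}$, and let $S_i=a_i+\dots+a_{i+\kappa-1}$. The first of these sums is at most $b$ and the last is at least $b$. So $S_i\le b\le S_{i+1}$ for some $i$. Fill one bin with piles $i,\dots,i+\kappa-1$ and with $b-S_i\le a_{i+\kappa}$ tokens from pile $i+\kappa$. There remain $(L-1)\kappa$ piles and $(L-1)b$ tokens.
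\end{proof}

Take an optimal plan, and assume without loss of generality that $x_{ij}\le n_j$. Give each impression of ad $i$ to type $j$ the \emph{credit} $p_{ij}V_i(x)/\sum_{j'}p_{ij'}x_{ij'}$, or $0$ if the denominator vanishes. The credits sum to $V^*$. Each credit is at most the corresponding payment, and the credits of ad $i$ total at most $B_i$. So any subset of the impressions has value at least its total credit.

Fix $j$, and assign each impression of type $j$ to one rewrite in $Y_j$ that is relevant to its ad. This creates at most $k_j$ nonempty piles. If $L_j=1$, they already form a bundle. Otherwise we use $k_j\le L_j(\kappa_j+1)$ and $dn_j\le L_j(b_j+1)$. By Lemma \ref{lem:split}, the impressions fit into $L_j$ bins, each with at most $b_j+1$ impressions from at most $\kappa_j+2$ rewrites.

In each bin, keep only the $\kappa_j$ rewrites that carry the most credit there, and then only the $b_j$ remaining impressions with the most credit. (If there are fewer, keep them all.) What is left is a bundle, and it retains at least the fraction
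\[
\frac{\kappa_j}{\kappa_j+2}\cdot\frac{b_j}{b_j+1}\ge1-\frac3{k_0}
\]
of the credit of the bin. These bundles form the required feasible sequence. \qed

\subsubsection*{Proof of Theorem \ref{thm:qr}}
Let $k_0=\lceil6/\epsilon\rceil$. The rank $\sum_jL_j$ and $\log|\cS|$ are polynomial in the input size. By Lemma \ref{lem:oracle}, we may apply Theorem \ref{thm:main}(ii) with $\alpha=\sigma=1$ and error $\epsilon/2$. By Lemma \ref{lem:bundle}, the resulting plan has expected value at least
\[
\Big(1-\frac1e-\frac\epsilon2\Big)\Big(1-\frac\epsilon2\Big)V^*\ge\Big(1-\frac1e-\epsilon\Big)V^*.
\]
Lemma \ref{lem:plan} now gives both revenue bounds.

For the hardness claim we use the theorem of \citet{Feige}: for every $\epsilon>0$, it is NP-hard to approximate within $1-1/e+\epsilon$ the largest number of points covered by $k$ sets of a given family. Given such a family and a constant integer $\Lambda\ge1$, create one rewrite per set, and one ad per point with payment $1$ and budget $\Lambda$. Let there be one query type, with $d=1$ and $n_1=\Lambda|\mathcal{A}|$. Then $\gamma=1/\Lambda$, and the best revenue obtainable with rewrites $Y_1$ is exactly $\Lambda|W(Y_1)|$. An algorithm with expected factor $1-1/e+\epsilon$, repeated a constant number of times, would therefore approximate the coverage problem within $1-1/e+\epsilon/2$ with probability at least $2/3$. \qed

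\subsection{Proofs of Section \ref{sec:cont}}

\subsubsection*{Proof of Theorem \ref{thm:cont}}
The output is feasible because $x(H)=\frac1N\sum_tx^t$ and $\mathcal{X}$ is convex.

By sequence-submodularity, $\dot u_s(A)\ge\dot u_s(B)$ whenever $A\prec B$. Let $\varphi(\delta)=u((s,\delta)|A)$. The increment
\[
\varphi(\delta+\delta')-\varphi(\delta)=u\big((s,\delta')\,|\,A\bot(s,\delta)\big)
\]
lies in $[0,\delta'\dot u_s(\emptyset)]$ and is non-increasing in $\delta$. So $\varphi$ is continuous and concave, and its right derivative at $\delta$ is $\dot u_s(A\bot(s,\delta))$. It follows that $\delta\,\dot u_s(A\bot(s,\delta))\le\varphi(\delta)\le\delta\,\dot u_s(A)$. Summing over the pieces of a sequence $C$, and using the monotonicity of $\dot u_s$, gives
\begin{equation}\label{eq:sandwich}
\sum_sx_s(C)\,\dot u_s(A\bot C)\le u(C|A)\le\sum_sx_s(C)\,\dot u_s(A).
\end{equation}

Put $\ell(A)=(1-\sigma)\sum_sx_s(A)\dot u_s(\emptyset)$ and $g=u-\ell$. The curvature bound gives $u(O|A)\ge u(O)-g(A)$, and \eqref{eq:sandwich} gives $\ell(O)\ge(1-\sigma)u(O)$. Let $H_t=H_{t-1}\bot C_t$ be the sequence after round $t$. By the upper bound in \eqref{eq:sandwich}, the weights of round $t$ satisfy
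\[
w\cdot x(O)\ge\lambda_tu(O|H_{t-1})+(1-\lambda_t)\ell(O)\ge(\lambda_t\sigma+1-\sigma)u(O)-\lambda_tg(H_{t-1}).
\]
Let $\zeta_t=\frac TN\sum_s\big(\dot u_s(H_{t-1})-\dot u_s(H_t)\big)$. By the lower bound in \eqref{eq:sandwich},
\[
\lambda_tu(C_t|H_{t-1})+(1-\lambda_t)\ell(C_t)\ge\frac{w\cdot x^t}{N}-\zeta_t\ge\frac{\alpha}{N}\,w\cdot x(O)-\zeta_t.
\]
For $\Psi_t=\lambda_tg(H_t)+\ell(H_t)$, the difference $\Psi_t-\Psi_{t-1}$ equals the left side plus $\frac\alpha N\lambda_tg(H_{t-1})$. Hence
\[
\Psi_t-\Psi_{t-1}\ge\frac{\alpha}{N}(\lambda_t\sigma+1-\sigma)\,u(O)-\zeta_t.
\]
The errors $\zeta_t$ telescope. Summing over $t$ gives $u(H)\ge\rho_N(\alpha,\sigma)u(O)-\frac TN\sum_s\dot u_s(\emptyset)$, and $\rho_N\ge\rho$. \qed

\end{document}
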